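\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb R}
\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\cH{\mathcal H}
\newcommand\cW{\mathcal W}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\cP{\mathcal P}
\newcommand\cK{\mathcal K}
\newcommand\eps{\varepsilon}
\newcommand\tg{\widetilde g}
\newcommand\bn{\mathbf n}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\dv{div}

\begin{document}

\title[Renormalization of degenerate diffusions]{Renormalization classes and the hierarchical mean-field limit for degenerate diffusions on convex sets}
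\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We carry out the renormalization analysis of hierarchically interacting diffusions in arbitrary dimension for two families of degenerate diffusion matrices: generalized Kimura matrices on a simplex, and isotropic matrices on a bounded convex domain. For each family we construct a renormalization class, which solves two problems stated by Fleischmann and Swart, and we prove the conjectured convergence of the block averages at all levels. In the plane, the isotropic matrices that are merely continuous already form a renormalization class. In dimensions three and higher the martingale problem can be ill posed for a Lipschitz isotropic matrix, although the renormalization map remains well defined.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We determine the behavior on large space-time scales of a system of degenerate diffusions indexed by the hierarchical group. The components take values in the closure $K$ of a bounded open convex set $D\subset\RR^d$, and they attract each other linearly. Our results consist of the construction of classes of diffusion matrices that are invariant under renormalization, and of a limit theorem for the block averages. Both rest on the study of the operators
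\begin{equation}\label{eq:A}
A^{c,w}_\theta f(x)=\tr\big(w(x)D^2f(x)\big)+c(\theta-x)\cdot\nabla f(x),\qquad f\in C^2(K),
\end{equation}
where $c>0$, $\theta\in K$, and $w$ is a continuous function on $K$ with values in the nonnegative symmetric matrices.

A probability measure $\nu$ on $K$ is an \emph{equilibrium} of \eqref{eq:A} if $\nu(A^{c,w}_\theta f)=0$ for all $f\in C^2(K)$. When there is exactly one equilibrium $\nu^{c,w}_\theta$ for each $\theta\in K$, the renormalized matrix is
\[
F_cw(\theta):=\nu^{c,w}_\theta(w).
\]
Given positive constants $(c_k)_{k\ge0}$, we write
\[
w_0:=w,\qquad w_{k+1}:=F_{c_k}w_k,\qquad s_n:=\sum_{k<n}c_k^{-1}.
\]
We say that \eqref{eq:A} is \emph{relaxing} if it has a unique equilibrium, and every solution of its forward equation that is defined for all $t\in\RR$ coincides with this equilibrium. The notions of solution are recalled in \S\ref{sec:solutions}.

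\subsection{Renormalization classes}

Following K.~Fleischmann and J.~M.~Swart \cite[Definition 1.1]{FS}, we call a set $\cW$ of matrix functions a \emph{renormalization class} if it is invariant under multiplication by positive constants and under every $F_c$, and if for all $w\in\cW$, $c>0$, and $\theta\in K$ the martingale problem for \eqref{eq:A} is well posed and has a unique stationary law.

On $[0,1]$, the Lipschitz functions that vanish exactly at the endpoints form such a class \cite{DG1}, and $s_nw_n\to x(1-x)$ when $s_n\to\infty$ \cite{BCGH}. There are analogous universality theorems in higher dimensions, for the simplex \cite{DGV} and for isotropic matrices \cite{HS}. They are conditional on the iteration being well defined. In both settings, finding a nontrivial renormalization class for $d\ge2$ is recorded as an open problem in \cite[\S2.3]{FS}.

\subsubsection{Generalized Kimura matrices}

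Let $K=\{x\in[0,1]^{d+1}:x_0+\dots+x_d=1\}$, with vertices $e_0,\dots,e_d$. We identify its affine hull with $\RR^d$. Let $\cW_{\rm Kim}$ consist of the matrices
\begin{equation}\label{eq:Kim}
w(x)=\sum_{0\le i<j\le d}\gamma_{ij}(x)\,x_ix_j\,(e_i-e_j)(e_i-e_j)^T,
\end{equation}
where the functions $\gamma_{ij}=\gamma_{ji}$ are smooth and positive on $K$. The choice $\gamma_{ij}\equiv1$ gives the Wright--Fisher matrix $x_i(\delta_{ij}-x_j)$.

\begin{thm}[Renormalization on the simplex]\label{thm:simplex}
For every $d\ge1$, the set $\cW_{\rm Kim}$ is a renormalization class, and all the associated operators \eqref{eq:A} are relaxing. For $n\ge1$, the coefficients $\gamma^{(n)}_{ij}$ of $w_n$ are real analytic in a neighborhood of $K$, and
\begin{equation}\label{eq:rate}
s_n+\frac1{\max\gamma_{ij}}\le\frac1{\gamma_{ij}^{(n)}}\le s_n+\frac1{\min\gamma_{ij}}\quad\hbox{on }K.
\end{equation}
In particular, if $s_n\to\infty$, then $s_nw_n$ converges to the Wright--Fisher matrix with relative error $O(1/s_n)$.
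\end{thm}

The main point is the regularity of $F_cw$ up to the faces of $K$. As $\theta$ reaches a face, the drift becomes tangent to it and the support of the equilibrium drops in dimension. We use the Schauder theory of C.~L.~Epstein and R.~Mazzeo \cite{EM}, whose function spaces do not depend on the drift, and we show that the kernel of \eqref{eq:A} does not change at these values of $\theta$.

\subsubsection{Isotropic matrices}

Let now $d\ge2$, let $D$ be any bounded open convex set, and put $\ell(x):=\operatorname{dist}(x,\partial D)$. We identify a function $g$ with the matrix $g\operatorname{Id}$. Let $g^*$ solve $-\Delta g^*=2$ in $D$ with $g^*=0$ on $\partial D$, and set
\begin{align*}
\cH&:=\{g\in C(K):\ g>0\hbox{ in }D,\ g=0\hbox{ on }\partial D\},\\
\cH_*&:=\{g\in\cH:\ ag^*\le g\le bg^*\hbox{ for some }a,b>0\}.
\end{align*}
One part of the next theorem uses the following condition.

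\begin{assump}\label{assump:g}
There is a constant $\Lambda$ such that $g\le\Lambda\ell$ on $D$, and
\[
\Lambda^{-1}g(x)\le g(x')\le\Lambda g(x)\quad\hbox{whenever }x\in D,\ |x'-x|\le\ell(x)/2.
\]
\end{assump}

\begin{thm}[Renormalization of isotropic matrices]\label{thm:iso}
Let $g\in\cH$, $c>0$, and $\theta\in K$.
\begin{enumerate}
\item[(i)] The operator $A^{c,g}_\theta$ is relaxing. The map $F_c$ sends $\cH$ into itself and preserves the pointwise order. If $s_n\to\infty$, then $s_ng_n\to g^*$ uniformly.
\item[(ii)] The martingale problem for $A^{c,g}_\theta$ has a unique solution from every point of $D$. It is well posed on $K$ if $d=2$, or if $g$ satisfies Assumption \ref{assump:g}.
\item[(iii)] The set $\cH_*$ is a renormalization class in every dimension. If $d=2$, so is $\cH$.
\end{enumerate}
\end{thm}

The restriction to $d=2$ cannot be removed, even for Lipschitz coefficients.

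\begin{thm}[Nonuniqueness at a boundary point]\label{thm:counter}
Let $d\ge3$, $c>0$, $\theta\in D$, and $z\in\partial D$. There is a Lipschitz function $g\in\cH$ such that the martingale problem for $A^{c,g}_\theta$ has two solutions starting at $z$ with different laws.
\end{thm}

The closest earlier work is that of F.~den Hollander and J.~M.~Swart \cite{HS}. They identified the fixed shape $g^*$ and proved the convergence in (i) under an assumption of well-posedness along the orbit. We go beyond \cite{HS} in three respects: (a) the orbit is defined, and converges, for every continuous $g\in\cH$; (b) we give invariant classes on which well-posedness holds; (c) we show that it can fail. The last step in the proof of convergence is theirs, as is the observation that equilibria preserve harmonic functions.

Schauder theory is not available here, because $g$ can vanish at any rate and $\partial D$ need not be smooth. Instead we conjugate the forward equation by the Laplacian. This replaces an equation for measures, which carries no boundary condition, by a Dirichlet problem for their Newtonian potentials. Uniqueness proofs by means of potentials go back to Brezis and Crandall \cite{BC} and Pierre \cite{Pierre} for the porous medium equation. The example in Theorem \ref{thm:counter} is modeled on Lebesgue's spine.

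\subsection{Convergence of block averages}

Let $\Omega_N:=\bigoplus_{i\ge1}\mathbb Z/N\mathbb Z$. The $k$-block of $\xi\in\Omega_N$ consists of the $N^k$ sites that agree with $\xi$ in all coordinates $i>k$. We denote by $X^k_\xi$ the average of a configuration $X$ over this block. Assume that $\sum_kc_kN^{-k}<\infty$ for large $N$, and consider the system
\begin{equation}\label{eq:system}
dX_\xi=\sum_{k\ge0}\frac{c_k}{N^k}\big(X_\xi^{k+1}-X_\xi\big)\,dt+\sqrt{2w(X_\xi)}\,dB_\xi,\qquad X_\xi(0)=\theta\in D,
\end{equation}
driven by independent Brownian motions. For each $N$ we take any $K$-valued weak solution. Its uniqueness is not needed.

\begin{assump}\label{assump:orbit}
For $k<n$ and $x\in K$, the operator $A^{c_k,w_k}_x$ has a unique equilibrium $\nu^k_x$. The martingale problem for $A^{c_n,w_n}_\theta$ has a unique solution $(y_s)_{s\ge0}$ starting at $\theta$.
\end{assump}

\begin{thm}[Hierarchical mean-field limit]\label{thm:limit}
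Let $n\ge1$ and suppose that Assumption \ref{assump:orbit} holds. Let $t_N/N^n\to T\in[0,\infty)$ and $t_N/N^{n-1}\to\infty$. Let $(I_n,\dots,I_0)$ be the Markov chain in which $I_n$ has the law of $y_T$, and the step from $I_{k+1}=x$ to $I_k$ has law $\nu^k_x$. Then, as $N\to\infty$:
\begin{enumerate}
\item[(i)] (Block averages) $(X^n_0(N^ns))_{s\ge0}$ converges in law to $(y_s)_{s\ge0}$.
\item[(ii)] (Interaction chain) If $A_x^{c_k,w_k}$ is relaxing for all $k<n$ and $x\in K$, then $(X^n_0,\dots,X^0_0)(t_N)$ converges in law to $(I_n,\dots,I_0)$.
\item[(iii)] Without the additional hypothesis in (ii), the same convergence holds at the time $t_N+N^{n-1/2}\upsilon$, where $\upsilon$ is uniform on $[0,1]$ and independent of the system.
\end{enumerate}
\end{thm}

Convergence of the interaction chain is Conjecture A.1 of \cite{FS}, and for isotropic matrices the limit of the block averages was predicted in \cite{HS}. For one-dimensional components such limits were proved by Dawson and Greven \cite{DG1,DG2,DG3}. The higher-dimensional results in \cite{DGV,CDG} concern particular matrices that admit a dual process. Our proof uses the classical method of averaging by approximate solutions of a Poisson equation, as in \cite{PSV}. It needs neither a coupling nor a dual.

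\begin{rmk}
Every renormalization class on $K$ satisfies Assumption \ref{assump:orbit}; see \S\ref{sec:solutions}. The conjecture in \cite{FS} is formulated for arbitrary renormalization classes. We do not treat unbounded $D$, and for a class that is not relaxing we obtain only (i) and (iii).
\end{rmk}

\subsection{Applications}

With $w$ as in \eqref{eq:Kim}, the system \eqref{eq:system} describes colonies of $d+1$ genetic types that exchange migrants. In a colony of composition $x$, the types $i$ and $j$ resample each other at the rate $\gamma_{ij}(x)$. The renormalization program for such models, surveyed in \cite{dH}, asks for the limit of the block averages and for the asymptotics of the orbit $(w_n)$. The preceding theorems combine to give both.

\begin{cor}
Let $w\in\cW_{\rm Kim}$ or $w\in\cH$. Then the conclusions of Theorem \ref{thm:limit} (i) and (ii) hold for all $n\ge1$ and $\theta\in D$. If $s_n\to\infty$, then $s_nw_n$ converges uniformly to the Wright--Fisher matrix in the first case, and to $g^*$ in the second.
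\end{cor}

\section{The martingale problem and the forward equation}\label{sec:solutions}

This section fixes the notions of solution and records some standard facts. We write $A$ for the operator \eqref{eq:A}.

\begin{defn}
(a) A continuous $K$-valued process $X$ solves the \emph{martingale problem} if $f(X_t)-\int_0^tAf(X_r)\,dr$ is a martingale for each $f\in C^2(K)$. The problem is \emph{well posed} if for each initial law there is a solution, unique in law.

(b) A weakly continuous family $(\mu_t)$ of probability measures on $K$, indexed by an interval, solves the \emph{forward equation} if
\[
\mu_t(f)-\mu_s(f)=\int_s^t\mu_r(Af)\,dr,\quad\forall\,f\in C^2(K),\quad\forall\,s<t.
\]
\end{defn}

By approximation, test functions that are $C^1$ in time with values in $C^2(K)$ can also be used.

Suppose that $w$ vanishes on $\partial D$, or that $w$ is given by \eqref{eq:Kim}. In the second case the range of $w(x)$ is the tangent space of the smallest face containing $x$. In both cases, $Af(x)\le0$ whenever $f$ attains its maximum over $K$ at $x$. By \cite[Theorem 4.5.4]{EK}, the martingale problem then has a solution for each initial law. The same theorem gives weak solutions of \eqref{eq:system}. Limits of time averages of the marginals are equilibria.

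Every stationary law is an equilibrium. If $A$ satisfies the maximum principle just described, the converse holds by Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}. This applies whenever solutions exist from every point, and hence to every renormalization class.

Limits of equilibria are equilibria. Therefore $\nu_\theta^{c,w}$ and $F_cw(\theta)$ are continuous in $\theta$ when equilibria are unique. Finally, testing against linear and quadratic functions gives, for any equilibrium $\nu$,
\begin{equation}\label{eq:moments}
\nu(x)=\theta,\qquad c\,\nu\big((x-\theta)(x-\theta)^T\big)=\nu(w).
\end{equation}

\section{Renormalization on the simplex}

In this section we prove Theorem \ref{thm:simplex}. We fix $w\in\cW_{\rm Kim}$ and $c>0$, and we write $A_\theta=A_\theta^{c,w}$. The entries of $w$ are
\[
w_{ii}=x_i\sum_{j\ne i}\gamma_{ij}x_j,\qquad w_{ij}=-\gamma_{ij}x_ix_j\quad(i\ne j).
\]
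The matrix is positive definite along each open face, and the drift points weakly inward. Thus $A_\theta$ is a generalized Kimura operator in the sense of \cite{EM}, for every $\theta\in K$.

We use the complex H\"older spaces $\cX:=C^{2,2+1/2}_{\rm WF}(K)$ and $\cY:=C^{2,1/2}_{\rm WF}(K)$ of \cite{EM}, and only the following facts about them. The spaces depend on $K$ alone, and $C^\infty(K)\subset\cX\subset\cY\subset C^2(K)$ continuously. The inclusion $\cX\subset\cY$ is compact, and smooth vector fields map $\cX$ boundedly into $\cY$. By \cite[Theorem 11.1.1]{EM}, the operator
\begin{equation}\label{eq:EM}
\lambda-A_\theta:\cX\to\cY
\end{equation}
is an isomorphism for $\lambda>0$. It is therefore Fredholm of index zero for every $\lambda\in\mathbb C$.

\begin{lem}[Eigenfunctions on the imaginary axis]\label{lem:eigen}
Let $\theta\in K$ and $\omega\in\RR$, and let $f\in\cX$ satisfy $A_\theta f=i\omega f$. Then $f$ is constant, and $f=0$ if $\omega\ne0$.
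\end{lem}

\begin{proof}
Let $\Sigma$ be the closed face containing $\theta$ in its relative interior, and let $M$ be the set where $|f|$ is maximal. We have
\begin{equation}\label{eq:square}
A_\theta|f|^2=2\nabla\bar f\cdot w\nabla f\ge0.
\end{equation}
Hence a solution of the martingale problem that starts in $M$ stays in $M$. Its mean tends to $\theta$, so $M$ carries a probability measure with mean $\theta$. Such a measure is supported in $\Sigma$, and thus $M\cap\Sigma\ne\emptyset$.

Choose $x\in M\cap\Sigma$ with the largest number of positive coordinates, and let $X$ start at $x$. The coordinates with $\theta_j=0$ have mean zero, so $X$ stays in $M\cap\Sigma$. Up to a positive stopping time, the positive coordinates of $x$ remain positive. By the choice of $x$, the others remain zero. Such a coordinate has drift $c\theta_j$, which forces $\theta_j=0$. Therefore $x$ lies in the relative interior of $\Sigma$.

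There $A_\theta$ restricts to a locally uniformly elliptic operator, and the strong maximum principle gives $\Sigma\subset M$. By \eqref{eq:square}, $f$ is then constant on $\Sigma$, and so $A_\theta f=0$ on $\Sigma$. These conclusions are immediate if $\Sigma$ is a vertex. If $\omega\ne0$, we obtain $\max|f|=|f(\theta)|=0$. If $\omega=0$, we apply the inclusion $\Sigma\subset M$ to $f-f(\theta)$.
\end{proof}

\begin{lem}[Analytic dependence of the equilibrium]\label{lem:analytic}
Each operator $A_\theta$ is relaxing. For $\varphi\in C^\infty(K)$, the function $\theta\mapsto\nu_\theta(\varphi)$ extends analytically to a neighborhood of $K$.
\end{lem}

\begin{proof}
For $\theta$ in the affine hull of $K$, define
\[
T_\theta:\{f\in\cX:f(e_0)=0\}\times\mathbb C\to\cY,\qquad T_\theta(f,a):=A_\theta f+a.
\]
Let $\theta\in K$. Then $T_\theta$ is Fredholm of index zero. If $T_\theta(f,a)=0$, integration against an equilibrium gives $a=0$, and Lemma \ref{lem:eigen} gives $f=0$. Thus $T_\theta$ is invertible. Since $T_\theta$ is affine in $\theta$, its inverse exists and is analytic in a neighborhood of $K$. If $T_\theta^{-1}\varphi=(f,a)$, then $\nu(\varphi)=a$ for every equilibrium $\nu$ of $A_\theta$. This proves uniqueness of the equilibrium and analyticity.

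Let $(\pi_t)_{t\in\RR}$ solve the forward equation, and let $\chi\in C_c^\infty(\RR\setminus\{0\})$. By Lemma \ref{lem:eigen} and the Fredholm property,
\[
u(t):=\int_\RR e^{-i\omega t}\chi(\omega)(i\omega-A_\theta)^{-1}\varphi\,d\omega
\]
is a Schwartz function with values in $\cX$. It satisfies $\partial_tu+A_\theta u=-\widehat\chi(t)\varphi$. Using $u$ as a test function, we find $\int\widehat\chi(t)\pi_t(\varphi)\,dt=0$. Hence the Fourier transform of the bounded function $t\mapsto\pi_t(\varphi)$ is supported at the origin, and this function is constant. Consequently $\pi_t$ is the equilibrium.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simplex}]
By \eqref{eq:EM}, the initial law determines the Laplace transform of $t\mapsto\EE\varphi(X_t)$ for each smooth $\varphi$. The martingale problem is therefore well posed, by \cite[Theorem 4.4.2]{EK}. Lemma \ref{lem:analytic} shows that the operators are relaxing, and that
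\[
F_cw(\theta)=\sum_{i<j}m_{ij}(\theta)(e_i-e_j)(e_i-e_j)^T,\qquad m_{ij}(\theta):=\nu_\theta(\gamma_{ij}x_ix_j),
\]
with $m_{ij}$ analytic near $K$. The $(i,j)$ entry of \eqref{eq:moments} reads $\nu_\theta((c+\gamma_{ij})x_ix_j)=c\theta_i\theta_j$. If $a\le\gamma_{ij}\le b$, it follows that
\[
\frac{ca}{c+a}\,\theta_i\theta_j\le m_{ij}(\theta)\le\frac{cb}{c+b}\,\theta_i\theta_j.
\]
Thus $m_{ij}$ vanishes on the facets $\{\theta_i=0\}$ and $\{\theta_j=0\}$, and $m_{ij}/(\theta_i\theta_j)$ is analytic near $K$. On $K$, its reciprocal lies between $1/c+1/b$ and $1/c+1/a$. Hence $F_cw\in\cW_{\rm Kim}$, and \eqref{eq:rate} follows by induction.
\end{proof}

\section{Renormalization of isotropic diffusions}\label{sec:iso}

This section contains the proofs of Theorems \ref{thm:iso} and \ref{thm:counter}. When we study a single operator, we translate $D$ and rescale time so that $\theta=0\in K$ and $c=1$. We then write
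\[
A=g\Delta-x\cdot\nabla,\qquad L:=g\Delta+x\cdot\nabla+(d-2),\qquad z_t:=e^{-t}z.
\]

\subsection{The equation for the potentials}

Let $\Gamma$ be the fundamental solution of $-\Delta$. Let $G$ be the Green function of $D$, extended by zero when one argument lies on $\partial D$, and put $G\mu:=\int G(\cdot,y)\,\mu(dy)$. For probability measures on $K$ we use the balayage order: $\mu\preceq\mu'$ means that $\mu(f)\le\mu'(f)$ for all smooth subharmonic functions $f$ on $\RR^d$. Comparable measures agree on harmonic polynomials.

\begin{lem}\label{lem:potential}
Suppose that $\mu$ and $\mu'$ agree on harmonic polynomials. Then they agree on all functions in $C(K)$ that are harmonic in $D$. The potential $U:=\Gamma*(\mu-\mu')$ vanishes off $K$, belongs to $W^{1,q}(\RR^d)$ for $1\le q<d/(d-1)$, and equals $G\mu-G\mu'$ a.e.\ in $D$. Moreover, $\mu\preceq\mu'$ if and only if $U\ge0$ a.e.
\end{lem}

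\begin{proof}
For large $|x|$, the function $\Gamma(x-\cdot)$ is a uniform limit on $K$ of harmonic polynomials, and so $U(x)=0$. As $U$ is harmonic on the connected set $\RR^d\setminus K$, it vanishes there. The Sobolev regularity is inherited from $\Gamma$. For $f$ smooth near $K$, we now have
\[
\mu'(f)-\mu(f)=\int U\Delta f\,dx.
\]
This proves the last assertion, because $\Delta f$ can be any nonnegative test function. It also shows that the measures agree on functions harmonic near $K$. By dilation about a point of $D$, they agree on all functions in $C(K)$ that are harmonic in $D$. Applying this to $\Gamma(x-\cdot)-G(x,\cdot)$ gives the formula for $U$.
\end{proof}

\begin{lem}\label{lem:lower}
Let $(\mu_t)$ solve the forward equation. If $\delta_z\preceq\mu_0$, then $\delta_{z_t}\preceq\mu_t$ for $t\ge0$. If the solution is defined on all of $\RR$, then $\delta_0\preceq\mu_t$ for all $t$.
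\end{lem}

\begin{proof}
Let $f$ be smooth and subharmonic, and put $f_r(x):=f(e^{r-t}x)$. Then $(\partial_r+A)f_r=g\Delta f_r\ge0$, so that $\mu_t(f)\ge\mu_r(f_r)$ for $r\le t$. We take $r=0$ for the first assertion, and let $r\to-\infty$ for the second.
\end{proof}

We call $V$ a \emph{$\lambda$-subsolution} if $V\in W^{1,q}_{\rm loc}(D)$ for some $q>1$, $\Delta V$ is a Radon measure in $D$, and $(\lambda-L)V\le0$ as a measure. Supersolutions are defined by the opposite inequality.

\begin{lem}[Conjugation]\label{lem:conj}
Let $g_1\le g_2$ belong to $\cH$, with associated operators $A_i$ and $L_i$. Let $\lambda\ge0$, and let $\eta_1\preceq\eta_2$ and $\mu_1,\mu_2$ be probability measures on $K$ such that
\begin{equation}\label{eq:resolvent}
\mu_i(\lambda f-A_if)=\lambda\eta_i(f),\quad\forall\,f\in C^2(K).
\end{equation}
Then $\mu_1$ and $\mu_2$ agree on harmonic polynomials. The potential $U:=\Gamma*(\mu_2-\mu_1)$ is a $\lambda$-subsolution for $L_1$, and $U\le G\mu_2$ a.e.\ in $D$.
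\end{lem}

\begin{proof}
If $h$ is a homogeneous harmonic polynomial of degree $k\ge1$, then $A_ih=-kh$, and so $(\lambda+k)\mu_i(h)=\lambda\eta_i(h)$. This gives the first assertion. By Lemma \ref{lem:potential}, $U\le G\mu_2$, and both $U$ and $V:=\Gamma*(\eta_2-\eta_1)\le0$ are supported in $K$.

Equation \eqref{eq:resolvent} says that $\lambda\mu_i-\Delta(g_i\mu_i)-\dv(x\mu_i)=\lambda\eta_i$ on $\RR^d$. We subtract the two equations and use the identity
\[
\dv(x\Delta U)=\Delta\big(x\cdot\nabla U+(d-2)U\big).
\]
It follows that the distribution
\[
\lambda U+g_2\mu_2-g_1\mu_1-x\cdot\nabla U-(d-2)U-\lambda V
\]
is harmonic on $\RR^d$. Its support is compact, so it vanishes. Since $g_2\mu_2-g_1\mu_1\ge-g_1\Delta U$, we obtain $(\lambda-L_1)U\le\lambda V\le0$.
\end{proof}

\subsection{Comparison and relaxation}

We next apply the maximum principle for $\lambda$-subsolutions, which is proved in Lemma \ref{lem:max} of the Appendix.

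\begin{prop}[Comparison]\label{prop:comparison}
Assume that $0\in D$.
\begin{enumerate}
\item[(a)] If $g_1\le g_2$ belong to $\cH$ and $\nu_i$ is an equilibrium for $g_i$, then $\nu_1\preceq\nu_2$. In particular, the equilibrium is unique.
\item[(b)] If $(\mu_t)$ and $(\mu'_t)$ solve the forward equation for $g\in\cH$, and $\delta_0\preceq\mu_0\preceq\mu'_0$, then $\mu_t\preceq\mu'_t$ for all $t\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
In the situation of Lemma \ref{lem:conj}, suppose that $\delta_0\preceq\mu_2$. Then $U\le G\mu_2\le G(\cdot,0)$, and the right-hand side tends to zero at $\partial D$. Lemma \ref{lem:max} gives $U\le0$, that is, $\mu_1\preceq\mu_2$. With $\lambda=0$ and Lemma \ref{lem:lower}, this proves (a).

For (b), fix $\lambda>0$ and put $\mu^{(0)}:=\mu_0$ and
\[
\mu^{(j)}:=\int_0^\infty\frac{\lambda^jr^{j-1}e^{-\lambda r}}{(j-1)!}\,\mu_r\,dr,\qquad j\ge1.
\]
Define $\mu'^{(j)}$ in the same way. Integration by parts shows that $\mu^{(j)}$ satisfies \eqref{eq:resolvent} with $\eta=\mu^{(j-1)}$, and likewise for $\mu'^{(j)}$. Moreover $\delta_0\preceq\mu'^{(j)}$, by Lemma \ref{lem:lower}. The first paragraph and induction give $\mu^{(j)}\preceq\mu'^{(j)}$. We take $\lambda=j/t$ and let $j\to\infty$.
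\end{proof}

\begin{prop}\label{prop:relax}
For every $g\in\cH$, the operator $A$ is relaxing. If $0\in\partial D$, its equilibrium is $\delta_0$.
\end{prop}

\begin{proof}
Let $(\pi_t)_{t\in\RR}$ solve the forward equation, so that $\delta_0\preceq\pi_t$. If $0\in\partial D$, then $0\le\Gamma*(\delta_0-\pi_t)=-G\pi_t$ in $D$, and hence $\pi_t=\delta_0$.

Suppose that $0\in D$, and let $\omega$ be the harmonic measure of $D$ with pole $0$. Since $G\omega=0$, Lemma \ref{lem:potential} shows that $\delta_0\preceq\mu$ implies $\mu\preceq\omega$. Let $(\alpha_t)$ and $(\beta_t)$ solve the forward equation with $\alpha_0=\delta_0$ and $\beta_0=\omega$. For $h>0$, we have $\alpha_0\preceq\alpha_h$ and $\delta_0\preceq\beta_h\preceq\beta_0$. By Proposition \ref{prop:comparison} (b), $\alpha_t$ increases, $\beta_t$ decreases, and
\[
\alpha_r\preceq\pi_t\preceq\beta_r,\quad\forall\,r\ge0,\quad\forall\,t\in\RR.
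\]
Every smooth function with compact support is a difference of smooth subharmonic functions. Hence $\alpha_r$ and $\beta_r$ converge weakly as $r\to\infty$. The forward equation on $[r,r+1]$ shows that both limits are equilibria. They coincide by Proposition \ref{prop:comparison} (a), and so they equal $\pi_t$.
\end{proof}

\subsection{Uniqueness for the martingale problem}

\begin{prop}\label{prop:unique}
Let $g\in\cH$ and $z\in K$. Assume that $z\in D$, or that $d=2$, or that Assumption \ref{assump:g} holds. If $\delta_z\preceq\eta$, then the forward equation has only one solution with initial value $\eta$.
\end{prop}

\begin{proof}
Fix $\lambda\ge d$. Let $\mu_1$ and $\mu_2$ be the averages of two solutions against $\lambda e^{-\lambda t}\,dt$. They satisfy \eqref{eq:resolvent} with $\eta_1=\eta_2=\eta$. By Lemmas \ref{lem:potential}--\ref{lem:conj}, the function $U:=\Gamma*(\mu_2-\mu_1)$ is a $\lambda$-subsolution, and
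\begin{equation}\label{eq:apriori}
U\le Gm\quad\hbox{a.e.\ in }D,\qquad m:=\int_0^\infty\lambda e^{-\lambda t}\delta_{z_t}\,dt=\int_0^1\lambda r^{\lambda-1}\delta_{rz}\,dr.
\end{equation}
It suffices to prove that $U\le0$. By symmetry we then have $\mu_1=\mu_2$ for all $\lambda\ge d$, and the two solutions agree.

If the segment $[0,z]$ lies in $\partial D$, then $Gm=0$. If $z=0\in D$, then $Gm$ tends to zero at $\partial D$ and Lemma \ref{lem:max} applies. By convexity, we may thus assume that $z\ne0$ and that $z_t\in D$ for all $t>0$.

\smallskip\noindent\textbf{Case 1} ($d=2$). The measure $m$ has bounded density with respect to length on the segment, and $G(x,y)\le C(1+|\log|x-y||)$. Hence the functions $G(x,\cdot)$ are bounded in $L^2(m)$. They tend to zero pointwise as $\ell(x)\to0$. By uniform integrability $Gm(x)\to0$, and Lemma \ref{lem:max} gives $U\le0$.

\smallskip\noindent\textbf{Case 2} ($d\ge3$). Now $Gm$ is infinite on the segment, and we need barriers at its ends. For $0<s<1/2$, put
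\[
P_s(x):=\lambda\int_0^s\Gamma(x-rz)\,dr.
\]
This function dominates the contribution of $r\le s$ to $Gm$. By homogeneity, $(x\cdot\nabla+d-2)\Gamma(x-rz)=-r\partial_r\Gamma(x-rz)$. Integrating by parts in $r$, we get
\[
(x\cdot\nabla+d-2)P_s=P_s-\lambda s\Gamma(x-sz)\le P_s.
\]
Since $\Delta P_s\le0$, the function $P_s$ is a $\lambda$-supersolution. It tends to zero in $L^1(D)$ as $s\to0$.

If $z\in D$, put $S_s:=0$. If $z\in\partial D$, let $S_s$ be the supersolution of Lemma \ref{lem:barrier}, which dominates the contribution of $t\le s$ to $Gm$. In both cases, \eqref{eq:apriori} shows that the subsolution $U-P_s-S_s$ is bounded above by the Green potential of a finite measure with compact support in $D$. Lemma \ref{lem:max} gives $U\le P_s+S_s$, and we let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
We prove the three parts in turn.

\smallskip\noindent\textbf{Step 1} (The map $F_c$). Relaxation is Proposition \ref{prop:relax}. By \eqref{eq:moments},
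\begin{equation}\label{eq:variance}
F_cg(\theta)=\frac cd\,\nu_\theta^{c,g}(|x-\theta|^2).
\end{equation}
The function $F_cg$ is continuous, and it vanishes on $\partial D$ by Proposition \ref{prop:relax}. If $F_cg(\theta)=0$, then $\nu_\theta^{c,g}=\delta_\theta$, and so $g(\theta)=0$. Thus $F_cg\in\cH$. Because $|x-\theta|^2$ is subharmonic, Proposition \ref{prop:comparison} (a) shows that $F_c$ preserves order.

The convergence now follows by the argument of \cite{HS}. The function $g^*+|x-\theta|^2/d$ is harmonic in $D$, and $\delta_\theta\preceq\nu_\theta^{c,g}$. Lemma \ref{lem:potential} and \eqref{eq:variance} give
\begin{equation}\label{eq:gstar}
\nu_\theta^{c,g}(g^*)=g^*(\theta)-c^{-1}F_cg(\theta).
\end{equation}
Define Markov operators by $\cK_0f:=f$ and $\cK_{n+1}f(\theta):=\nu_\theta^{c_n,g_n}(\cK_nf)$. By induction, $\cK_ng=g_n$ and $\cK_ng^*=g^*-s_ng_n$. For each $\eps>0$ there is $C_\eps$ such that $g^*\le\eps+C_\eps g$. Hence
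\[
0\le g^*-s_ng_n\le\eps+C_\eps g_n\le\eps+C_\eps g^*/s_n,
\]
which completes the proof of (i).

\smallskip\noindent\textbf{Step 2} (Uniqueness in law). Call a law \emph{determinate} if the forward equation has only one solution starting from it. If $\eta'$ is determinate and $\eta\le C\eta'$ with $C>1$, then $\eta$ is determinate. Indeed, $\eta'=C^{-1}\eta+(1-C^{-1})\eta''$ for some law $\eta''$, and we can combine any solution from $\eta$ with one fixed solution from $\eta''$.

Let $z$ be as in Proposition \ref{prop:unique}. By that proposition and Lemma \ref{lem:lower}, all solutions of the martingale problem from $z$ have the same marginals $\mu_t$, and each $\mu_t$ is determinate. Suppose that two solutions have the same joint law at times $t_1<\dots<t_j$. Weight both by the same bounded probability density depending on the values at these times. After time $t_j$, the weighted processes solve the martingale problem with a common initial law, which is bounded by a multiple of $\mu_{t_j}$. Their later marginals therefore agree. By induction on $j$, the two solutions have the same law. When this holds for all $z\in K$, general initial laws are handled by conditioning on $X_0$. This proves (ii).

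\smallskip\noindent\textbf{Step 3} (Invariant classes). The assertion for $d=2$ follows from (i) and (ii). Taking $g=ag^*$ in \eqref{eq:gstar} gives $F_c(ag^*)=(1/a+1/c)^{-1}g^*$. Since $F_c$ preserves order, it maps $\cH_*$ into itself.

It remains to verify Assumption \ref{assump:g} on $\cH_*$, and it is enough to consider $g^*$. Comparison with a slab gives $g^*\le\operatorname{diam}(D)\,\ell$. For $y'\in K$, the maximum principle on $(D+y')/2\subset D$ gives
\[
g^*\big((y+y')/2\big)\ge g^*(y)/4,\quad\forall\,y\in D.
\]
If $|x'-x|\le\ell(x)/2$, then $2x'-x$ and $2x-x'$ belong to $K$. Therefore $g^*(x)/4\le g^*(x')\le4g^*(x)$.
\end{proof}

\subsection{Nonuniqueness in dimensions three and higher}

We construct a thin spine around the segment from $z$ to $\theta$. One solution enters $D$ through the spine, and another avoids it.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We take $\theta=0$ and $c=1$, and after a dilation we have $\ell\le1$. Let $x^\perp$ be the projection of $x$ orthogonal to $z$. Since $\ell$ is concave, there is $\kappa>0$ with $\ell(z_t)\ge2\kappa t$ on $[0,1]$.

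If $X$ solves the martingale problem with coefficient $g$, then $M_t:=e^tX_t$ is a Brownian motion run with the finite clock $2\int_0^te^{2r}g(X_r)\,dr$. Put $Y:=M^\perp$. Since $d-1\ge2$, the process $Y$ never returns to zero after taking a nonzero value.

\smallskip\noindent\textbf{Step 1} (A solution that leaves the axis). Let $g_0:=\min(\ell,|x^\perp|)$. Consider solutions for $g_0$ starting at points $x_j\to z$ with $x_j^\perp\ne0$. Fix $t\in(0,1]$. The constants in this step are independent of $t$, and the estimates hold for $j$ large, depending on $t$.

We have $e^{2r}g_0(X_r)\le e|Y_r|$ for $r\le1$. It\^o's formula gives $\frac d{dr}\EE|Y_r|^4\le C(\EE|Y_r|^4)^{3/4}$, and so $\EE|Y_t|^4\le Ct^4$.

On the event $\{|M_r-z|\le\kappa r\}$, we have $\ell(X_r)\ge\kappa r\ge|X_r^\perp|$, and hence $e^{2r}g_0(X_r)\ge|Y_r|$. It\^o's formula for $|Y|$ yields
\[
\EE|Y_t|\ge(d-2)\int_0^t\PP(|M_r-z|\le\kappa r)\,dr.
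\]
If the integrand is at least $1/2$ on $[t/2,t]$, then $\EE|Y_t|\ge t/4$. Otherwise $\EE|M_t-z|^2\ge\kappa^2t^2/8$, and we use the identity
\[
\EE|Y_t|^2=|x_j^\perp|^2+\frac{d-1}d\big(\EE|M_t-z|^2-|x_j-z|^2\big).
\]
In both cases $\EE|Y_t|^2\ge t^2/C$. The Paley--Zygmund inequality gives $a,p>0$ such that $\PP(|Y_t|\ge at)\ge p$.

Let $X$ now be a weak subsequential limit. It solves the martingale problem for $g_0$ from $z$, and the last inequality holds for all $t\in(0,1]$. The events $\{Y_t\ne0\}$ increase with $t$, up to null sets. Therefore
\begin{equation}\label{eq:offaxis}
\PP(X_t^\perp\ne0\hbox{ for all }t>0)\ge p.
\end{equation}

\smallskip\noindent\textbf{Step 2} (The coefficient). By a \emph{gauge} we mean a nondecreasing $1$-Lipschitz function on $[0,\infty)$ that vanishes exactly at $0$. Given positive numbers $a_k$ and points $r_k\downarrow0$, there is a gauge whose value at $r_k$ is at most $a_k$ for every $k$.

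On the event in \eqref{eq:offaxis}, the infimum of $|X_t^\perp|$ over the compact set $\{t\le1:\ell(X_t)\ge2^{-k-1}\}$ is positive for each $k\ge0$. Choose a gauge $\varphi$ such that, for each $k$, this infimum lies in $(0,2\varphi(2^{-k})]$ with probability at most $p2^{-k-2}$. Then the event
\[
E:=\{|X_t^\perp|>2\varphi(\ell(X_t))\hbox{ for all }0<t\le1\}
\]
has probability at least $p/2$. For a gauge $\psi\le\varphi$, to be chosen in Step 3, define
\[
g:=\min\Big\{\ell,\ \max\big\{\psi(\ell),\ \min\{|x^\perp|,\,2|x^\perp|-2\varphi(\ell)\}\big\}\Big\}.
\]
This function is Lipschitz, and $\psi(\ell)\le g\le\ell$, so $g\in\cH$. Moreover,
\[
g=g_0\ \hbox{ where }|x^\perp|\ge2\varphi(\ell),\qquad g=\psi(\ell)\ \hbox{ where }|x^\perp|\le\varphi(\ell).
\]
Thus $X$ solves the martingale problem for $g$ until it first enters $\{|x^\perp|<2\varphi(\ell)\}$. We continue it from that time as a solution for $g$; see \cite[Lemma 4.5.16]{EK}. This gives a solution from $z$ with $\PP(E)\ge p/2$.

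\smallskip\noindent\textbf{Step 3} (A solution inside the spine). For $s\in(0,1)$, let $X_t=z_t$ for $t\le s$, and continue $X$ as a solution for $g$. Let $\tau$ be the first time $t\ge s$ at which $|M_t-z|\ge\varphi(\kappa t)$. For $t\le1$, the inequality $|M_t-z|\le\varphi(\kappa t)$ implies that
\begin{equation}\label{eq:inside}
\kappa t\le\ell(X_t)\le Ct,\qquad|X_t^\perp|\le\varphi(\ell(X_t)),\qquad g(X_t)\le\psi(Ct).
\end{equation}
Chebyshev's inequality for $M_{\tau\wedge2^{-k}}-z$ gives
\[
\PP(2^{-k-1}<\tau\le2^{-k})\le\frac{2de^2\,\psi(C2^{-k})}{\varphi(\kappa2^{-k-1})^2}.
\]
Choose $\psi$ so that the sum of the right-hand sides over $k\ge0$ is at most $p/4$. This choice is independent of $s$. A weak subsequential limit as $s\to0$ solves the martingale problem for $g$ from $z$. Under it, the closed event $\{|M_t-z|\le\varphi(\kappa t)\hbox{ for all }t\le1\}$ has probability at least $1-p/4$. By \eqref{eq:inside}, $\PP(E)\le p/4$ for this solution, so it differs from the one in Step 2.
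\end{proof}

\section{The hierarchical mean-field limit}

In this section we prove Theorem \ref{thm:limit}, so Assumption \ref{assump:orbit} is in force. Let $W^k_\xi$ be the average of $w(X_\zeta)$ over the $k$-block of $\xi$. Averaging \eqref{eq:system} gives
\begin{equation}\label{eq:blocks}
dX^k_\xi=\sum_{j\ge k}\frac{c_j}{N^j}\big(X_\xi^{j+1}-X^k_\xi\big)\,dt+dM_\xi^k,
\end{equation}
where the martingales satisfy $d\langle M^k_\xi,M^j_\xi\rangle=2N^{-j}W^k_\xi\,dt$ for $j\ge k$.

Given a level $k$, a site $\xi$, and a time $t$, we write
\[
Y(s):=X^k_\xi(t+N^ks),\qquad Y'(s):=X_\xi^{k+1}(t+N^ks),\qquad A^k_x:=A_x^{c_k,w_k}.
\]
By \eqref{eq:blocks}, the drift and the diffusion matrix of $Y$ are bounded uniformly in $N$, $t$, and $\xi$. On the same time scale, those of the averages at levels $j>k$ are $O(1/N)$, and so are their covariation rates with $Y$. In particular, the processes $Y$ are tight, and the higher averages become constant in $s$.

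We will show by induction on $k$ that $R^k_\xi:=W_\xi^k-w_k(X_\xi^k)$ satisfies
\begin{equation}\label{eq:replace}
\lim_{N\to\infty}\ \sup_{t\ge0,\ \xi}\ \EE\Big|\int_0^SR^k_\xi(t+N^ks)\,ds\Big|=0,\quad\forall\,S>0.
\end{equation}

\begin{lem}\label{lem:Ito}
Assume that \eqref{eq:replace} holds at level $k$. Let $f$ be smooth on $K\times K$, and let $A^k_x$ act on its first variable. Then, for each $S>0$,
\[
f(Y,Y')(S)-f(Y,Y')(0)=\int_0^SA^k_{Y'}f(Y,Y')(s)\,ds+\mathcal M_S+r_S,
\]
where $\mathcal M$ is a martingale with $\mathcal M_0=0$ and $\EE\mathcal M_S^2\le C_fS$, and $\sup_{t,\xi}\EE|r_S|\to0$ as $N\to\infty$.
\end{lem}

\begin{proof}
It\^o's formula and \eqref{eq:blocks} give the identity with
\[
r_S=\int_0^S\tr\big(R^k_\xi(t+N^ks)\,D_1^2f(Y,Y')(s)\big)\,ds+O(S/N).
\]
Divide $[0,S]$ into intervals of length $h$, and freeze $D^2_1f(Y,Y')$ at their left endpoints. This changes $r_S$ by at most $C_fS\sqrt h$ in mean, uniformly in $N$. For fixed $h$, each frozen integral tends to zero in mean by \eqref{eq:replace}. We let $N\to\infty$ and then $h\to0$.
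\end{proof}

\begin{lem}[Approximate Poisson equation]\label{lem:Poisson}
Let $k<n$, $\varphi\in C(K)$, and $\eps>0$. There is a smooth function $f$ on $K\times K$ such that
\[
\varphi(y)-\nu^k_x(\varphi)\le\eps+A^k_xf(y,x),\quad\forall\,x,y\in K.
\]
\end{lem}

\begin{proof}
Fix $x$. Suppose that the subspace $A^k_xC^\infty(K)$ does not meet the open convex set $\{u\in C(K):u>\varphi-\nu_x^k(\varphi)-\eps\}$. By the Hahn--Banach theorem, some nonzero measure annihilates the subspace and is nonnegative on this set. Such a measure is positive, so it is a multiple of $\nu_x^k$. This gives $-\eps\ge0$, a contradiction.

Hence there is a smooth function of $y$ for which the inequality is strict at the given $x$. By continuity, it holds for nearby $x$ as well. A partition of unity in $x$ finishes the construction.
\end{proof}

\begin{prop}\label{prop:replace}
Property \eqref{eq:replace} holds for $0\le k\le n$.
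\end{prop}

\begin{proof}
We have $R^0_\xi=0$. Assume \eqref{eq:replace} at a level $k<n$. Lemmas \ref{lem:Ito} and \ref{lem:Poisson}, applied to the entries of $w_k$ and of $-w_k$, give for $S\ge1$
\begin{equation}\label{eq:window}
\limsup_{N\to\infty}\ \sup_{t,\xi}\ \EE\Big|\frac1S\int_0^S\big(w_k(Y(s))-w_{k+1}(Y'(s))\big)\,ds\Big|\le C\eps+\frac{C_\eps}{\sqrt S}.
\end{equation}
Now $R^{k+1}_\xi$ is the average of
\[
R^k_\zeta+w_k(X_\zeta^k)-w_{k+1}(X_\zeta^{k+1})
\]
over the sites $\zeta$ in the $(k+1)$-block of $\xi$. By the induction hypothesis, the bound \eqref{eq:window} therefore holds for the mean of $R_\xi^{k+1}$ over any time interval of length $SN^k$. An interval of length $S'N^{k+1}$ is a disjoint union of such intervals and a remainder of relative length $O(1/N)$. Thus the same bound holds for the mean over it. We let $S\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
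For (i), take $k=n$, $t=0$, and $\xi=0$. Then $Y$ is tight, $Y(0)=\theta$, and $Y'$ converges to the constant $\theta$. By Proposition \ref{prop:replace} and Lemma \ref{lem:Ito}, every limit of $Y$ solves the martingale problem for $A^n_\theta$. It has the law of $y$ by Assumption \ref{assump:orbit}.

For (ii), let $(J_n,\dots,J_0)$ be a subsequential limit of $(X_0^n,\dots,X_0^0)(t_N)$. By (i), $J_n$ has the law of $y_T$. Fix $k<n$, and take $t=t_N$ and $\xi=0$. Since $t_N/N^k\to\infty$, the processes
\[
Y(s)\quad\hbox{and}\quad Z(s):=(X_0^{k+1},\dots,X_0^n)(t_N+N^ks)
\]
are eventually defined on each compact interval of $\RR$. Along a further subsequence they converge in law to a pair $(\bar Y,\bar Z)$, where $\bar Z=(\bar Z_{k+1},\dots,\bar Z_n)$ is constant in $s$. The vector $(\bar Y(0),\bar Z)$ has the law of $(J_k,\dots,J_n)$.

Let $s_1<s_2$, let $f\in C^\infty(K)$, and let $\chi$ be continuous. We apply Lemma \ref{lem:Ito} on $[s_1,s_2]$, multiply by $\chi(Z(s_1))$, and take expectations. In the limit,
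\[
\EE\Big[\chi(\bar Z)\Big(f(\bar Y(s_2))-f(\bar Y(s_1))-\int_{s_1}^{s_2}A^k_{\bar Z_{k+1}}f(\bar Y(s))\,ds\Big)\Big]=0.
\]
Let $\pi_s$ be the marginals of a regular conditional law of $\bar Y$ given $\bar Z$. Using a countable dense set of $f$, $s_1$, and $s_2$, we see that almost surely $(\pi_s)_{s\in\RR}$ solves the forward equation for $A^k_{\bar Z_{k+1}}$. This operator is relaxing, and so $\pi_0=\nu^k_{\bar Z_{k+1}}$. Thus the conditional law of $J_k$ given $J_{k+1},\dots,J_n$ is $\nu^k_{J_{k+1}}$, which proves (ii).

For (iii), we repeat this argument with $t=t_N+N^{n-1/2}\upsilon$. This is allowed because the estimates are uniform in $t$. A shift by $N^ks$ changes the law of this time by $O(N^{-1/2})$ in total variation. Hence the law of $(\bar Y(s),\bar Z)$ does not depend on $s$. It follows that $\pi_s$ is almost surely constant in $s$, and so it is the unique equilibrium.
\end{proof}

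\appendix

\section{Appendix}

Here we prove the maximum principle and construct the barrier used in \S\ref{sec:iso}. We keep the notation of that section.

\begin{lem}[Maximum principle]\label{lem:max}
Let $g\in\cH$ and $\lambda\ge0$, and assume that $\lambda\ge d-2$ or that $0\in D$. Let $V$ be a $\lambda$-subsolution. Suppose that, for each $\eps>0$, we have $V\le\eps$ a.e.\ outside a compact subset of $D$. Then $V\le0$ a.e.
\end{lem}

\begin{proof}
We first find a positive function $\Phi\in C^{1,1}(K)$ with $(\lambda-L)\Phi\ge0$. If $\lambda\ge d-2$, take $\Phi=1$. Otherwise $d\ge3$ and $0\in D$, and we take $\Phi=\Gamma*\mathbf 1_{B_a}$ for a small ball $B_a$ centered at $0$. Outside $B_a$, this is a multiple of $|x|^{2-d}$, and $L\Phi=0$. Inside $B_a$,
\[
\Phi=\frac{a^2}{2(d-2)}-\frac{|x|^2}{2d},\qquad L\Phi=-g+\frac{a^2-|x|^2}2,
\]
and the last expression is negative when $a$ is small.

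Put $v:=V/\Phi$ and $b:=x/g+2\nabla\Phi/\Phi$. Then
\[
\Delta v+b\cdot\nabla v\ge\frac{(\lambda-L)\Phi}{g\Phi}\,v,
\]
and the coefficients are locally bounded in $D$. For $\eps>0$, the function $u:=(v-\eps)_+$ belongs to $W^{1,q}$ and has compact support in $D$. By Kato's inequality, $\Delta u+b\cdot\nabla u\ge0$.

Let $\Omega\Subset D$ be a smooth domain containing the support of $u$. The operator $-\Delta-b\cdot\nabla:H_0^1(\Omega)\to H^{-1}(\Omega)$ has a positivity preserving inverse \cite[Theorems 8.1 and 8.3]{GT}, and therefore so does its adjoint. Let $\phi\ge0$ in $H^1_0(\Omega)$ solve $-\Delta\phi+\dv(b\phi)=1$. Iterating the Calder\'on--Zygmund and Sobolev inequalities gives $\phi\in W^{1,p}_{\rm loc}(\Omega)$ for all $p<\infty$. We may thus use $u$ and $\phi$ as test functions for each other, and we obtain
\[
\int u\,dx=\int(\nabla u\cdot\nabla\phi-\phi\,b\cdot\nabla u)\,dx\le0.
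\]
Hence $v\le\eps$ for every $\eps>0$.
\end{proof}

\begin{lem}[Barrier at a boundary point]\label{lem:barrier}
Let $d\ge3$ and $\lambda\ge d$, and let $g\in\cH$ satisfy Assumption \ref{assump:g}. Let $z\in\partial D$ be such that $z_t\in D$ for all $t>0$. For $0<s<1/2$ there are $\lambda$-supersolutions $S_s$ such that
\[
S_s\ge\int_0^s\lambda e^{-\lambda t}G(\cdot,z_t)\,dt,\qquad\lim_{s\to0}\|S_s\|_{L^1(D)}=0.
\]
\end{lem}

\begin{proof}
We construct a parabolic supersolution and take its Laplace transform. In this proof, $c$ and $C$ denote positive constants that are independent of $s$ and, in Steps 1 and 2, of the parameters $\beta$ and $\eps$.

\smallskip\noindent\textbf{Step 1} (Change of variables). Put $y:=e^tx-z$ and $\tg(t,y):=e^{2t}g(x)$, and let $\cP:=\partial_t-\tg\Delta_y$. We only consider points with $x\in D$. If $\psi(t,x)=e^{(d-2)t}\Psi(t,y)$, then
\begin{equation}\label{eq:change}
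(\partial_t-L)\psi=e^{(d-2)t}\cP\Psi.
\end{equation}
Let $\bn$ be the outer unit normal of a supporting hyperplane at $z$. Since $z_t\in D$, we have $z\cdot\bn>0$. Put $a(t):=(e^t-1)z\cdot\bn$. By concavity, there is $\kappa>0$ with $\ell(z_t)\ge2\kappa t$ on $[0,1]$. Because $a-y\cdot\bn\ge\ell(x)$, Assumption \ref{assump:g} gives, for $t\le1$,
\begin{gather}
\tg\le C(a-y\cdot\bn),\qquad g(z_t)\le Ct,\label{eq:upper}\\
c\,g(z_t)\le\tg\le C\,g(z_t)\quad\hbox{if }|y|\le\kappa t.\label{eq:cone}
\end{gather}
Let $J(t,y):=\Gamma(y-2a\bn)$ and $R:=|y-2a\bn|$. Then $\max(|y|,a)\le R\le|y|+2a$, and $J$ is harmonic in $y$. By \eqref{eq:upper},
\begin{equation}\label{eq:image}
-\cP J=-\partial_tJ\ge c(2a-y\cdot\bn)R^{-d}\ge c(\tg+t)R^{-d}.
\end{equation}
In particular, $\Psi_0:=\Gamma(y)-J$ satisfies $\cP\Psi_0\ge0$. The corresponding function $\psi_0$ is the Green function, with pole $z_t$, of the supporting half-space. Hence $\psi_0(t,\cdot)\ge G(\cdot,z_t)$.

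\smallskip\noindent\textbf{Step 2} (A strict supersolution for $s<t\le1$). Let $p_\tau$ be the kernel of $e^{\tau\Delta}$. For $\beta,\eps\in(0,1)$, put
\[
\tau(t):=\beta\int_s^tg(z_r)\,dr,\qquad\rho:=(\tau+|y|^2)^{1/2},\qquad\Theta:=\Gamma*p_\tau+\eps\tau\rho^{-d}-\tfrac12J.
\]
By \eqref{eq:upper}, $\tau'\le C\beta t$ and $\tau\le C\beta a^2$. For small $\beta$, Newton's theorem gives
\[
\Gamma*p_\tau(y)\ge J\int_{|v|\le a}p_\tau(v)\,dv\ge\tfrac23J.
\]
By scaling, $\Gamma*p_\tau$ is comparable to $\rho^{2-d}$. As $R\ge c\rho$, we conclude that
\begin{equation}\label{eq:size}
c\rho^{2-d}\le\Theta\le C\rho^{2-d},\qquad|\nabla\Theta|^2\le C\rho^{-d}\Theta.
\end{equation}
Differentiation and \eqref{eq:image} give
\[
\cP\Theta\ge(\tg-\tau')p_\tau+\eps\big(\tau'-C(\tg+\tau')\tau\rho^{-2}\big)\rho^{-d}+c(\tg+t)R^{-d}.
\]

Suppose that $|y|\ge\kappa t$. Then $R\le C\rho$. Since $p_\tau\le C\rho^{-d}$, we obtain
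\[
\cP\Theta\ge(c-C\beta-C\eps)(\tg+t)\rho^{-d}.
\]
Suppose next that $|y|\le\kappa t$. For small $\beta$, \eqref{eq:cone} gives $c\beta\tg\le\tau'\le\tg/2$, and so
\[
\cP\Theta\ge\tg\Big(\tfrac12p_\tau+\eps(c\beta-C\tau\rho^{-2})\rho^{-d}\Big).
\]
Where $C\tau\rho^{-2}\le c\beta/2$, the right-hand side is at least $\eps c\beta\tg\rho^{-d}/2$. Elsewhere $|y|^2\le C\tau/\beta$, and hence $p_\tau\ge c_\beta\rho^{-d}$.

We first fix $\beta$ small, and then $\eps$ small in terms of $\beta$. In both regions we then have $\cP\Theta\ge c'\tg\rho^{-d}$, with $c'>0$ independent of $s$. By \eqref{eq:size}, there is $\sigma>0$, independent of $s$, such that $\alpha:=(d-2)\sigma<1$ and
\[
\cP\Theta^{1+\sigma}=(1+\sigma)\Theta^\sigma\big(\cP\Theta-\sigma\tg|\nabla\Theta|^2/\Theta\big)\ge0.
\]

\smallskip\noindent\textbf{Step 3} (Patching in time). Define
\[
\Psi:=\begin{cases}\Psi_0,&0\le t\le s,\\ Bs^\alpha\Theta^{1+\sigma},&s<t\le1,\\ B's^\alpha,&t>1.\end{cases}
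\]
Since $|y|\le R\le|y|+2a$, we have
\[
\Psi_0(s,y)\le C|y|^{2-d}\min(1,s/|y|)\le Cs^\alpha|y|^{2-d-\alpha}.
\]
Moreover $\rho=|y|$ at time $s$, and $\tau(1)\ge c$. By \eqref{eq:size}, we can choose $B$ and then $B'$, both independent of $s$, so that the two jumps of $\Psi$ are nonnegative. Let $\psi$ correspond to $\Psi$ as in Step 1, and set
\[
S_s:=\int_0^\infty\lambda e^{-\lambda t}\psi(t,\cdot)\,dt.
\]
This function satisfies the required lower bound, and $\|S_s\|_{L^1(D)}\le Cs^\alpha$.

It remains to check that $S_s$ is a $\lambda$-supersolution. For $t<s$ we have $\Delta\psi=-\delta_{z_t}$, and the first derivatives of $\psi$ are $O(|y|^{1-d})$. For $s<t<1$, the gradient of $\psi$ is $O(\rho^{1-d-\alpha})$, while $\partial_t\psi$ and $\Delta\psi$ are $O(\rho^{-d-\alpha})$. The last bound has spatial integral $O(\tau^{-\alpha/2})$. This is integrable in time because, for fixed $s$, the function $\tau$ is comparable to $t-s$. Thus $S_s\in W^{1,q}(D)$ for some $q>1$, and $\Delta S_s$ is a finite measure. We can therefore integrate by parts in $t$ on each of the three intervals. This gives
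\[
(\lambda-L)S_s=\int_0^\infty\lambda e^{-\lambda t}(\partial_t-L)\psi\,dt+\sum_{t\in\{s,1\}}\lambda e^{-\lambda t}\big(\psi(t+)-\psi(t-)\big),
\]
where we used $\psi(0,\cdot)=0$, and $\partial_t\psi$ is taken away from the jumps. The right-hand side is nonnegative by \eqref{eq:change}.
\end{proof}

\end{document}
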